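\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\charf}{\mathbf{1}}
\newcommand{\ciso}{c_{\mathrm{iso}}}

\title[A short proof of the truncated one-arm bound]{Long-range percolation on graphs of polynomial growth: a short proof of the truncated one-arm bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider long-range percolation on a transitive graph of polynomial growth of dimension $d\geq2$, with a kernel of order $d_G(x,y)^{-d\alpha}$, $\alpha>1$. Moreno Alonso and Komj\'athy proved that, for large $\beta$, the cluster of the origin is finite and reaches distance $r$ with probability $O(r^{d(1-\alpha)})$. We give a short proof which treats all $\alpha>1$ at once and counts no cutsets, blocks or trees. Mass transport reduces the bound to a moment of the volume of a finite cluster. The volume is controlled by applying the Harris inequality to one extremal set of vertices. A variant of the last step extends the theorem to every $\beta>\beta_c$.
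\end{abstract}

\maketitle

{\footnotesize MSC2020 Class: 82B43, 60K35.}

\section{Introduction}
Fix a connected, locally finite, transitive graph $G=(V,E)$ with graph metric $d_G$ and a vertex $o$, and put $B(r)=\{x: d_G(o,x)\leq r\}$. Throughout, $G$ has \textbf{polynomial growth} of dimension $d\geq2$: for some $c_G,C_G>0$ and all $r\in\N=\{1,2,\ldots\}$,
\begin{equation}\label{eq:growth}
    c_G r^d\leq \#B(r)\leq C_G r^d .
\end{equation}
A \textbf{transitive kernel} is a symmetric function $J:V\times V\to[0,\infty)$ preserved by the automorphisms of $G$. Our kernels have polynomial decay: for some $\alpha>1$, $c_J,C_J>0$ and $R_J\in\N$,
\begin{equation}\label{eq:kernel}
    c_J\, d_G(x,y)^{-d\alpha}\leq J(x,y)\leq C_J\, d_G(x,y)^{-d\alpha}
    \qquad\text{whenever } d_G(x,y)\geq R_J .
\end{equation}
At shorter distances $J$ may vanish. Under the \textbf{long-range percolation} measure $\P_\beta$, the pairs $xy$ of distinct vertices are open independently, with probabilities $1-e^{-\beta J(x,y)}$. Let $K(x)$ be the open cluster of $x$, let $K=K(o)$, and let
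\[
    \beta_c=\inf\{\beta\geq 0:\P_\beta(\#K=\infty)>0\}.
\]
It is well known that $\beta_c<\infty$ in this setting.

For $\beta>\beta_c$, the radius of a finite cluster is described by the \textbf{truncated one-arm} event $\{o\leftrightarrow B(r)^c,\ \#K<\infty\}$. This event occurs when $K$ is a single edge longer than $r$, so its probability is at least of order $r^{d(1-\alpha)}$ \cite[Lemma 1.1]{MK26a}. The subject of this paper is the matching upper bound.

\subsection{Main results}
Our purpose is to give a short proof of the main theorem of Moreno Alonso and Komj\'athy \cite[Theorem 1.2]{MK26a}.

\begin{theorem}[Truncated one-arm]\label{thm:arm}
Assume that the transitive graph $G$ satisfies \eqref{eq:growth} with $d\geq2$ and that the transitive kernel $J$ satisfies \eqref{eq:kernel} with $\alpha>1$. For every sufficiently large $\beta>\beta_c$ there is $C=C(\beta,G,J)$ with
\begin{equation}\label{eq:arm}
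    \P_\beta\left(o\leftrightarrow B(r)^c,\ \#K<\infty\right)\leq C r^{d(1-\alpha)}
    \qquad\text{for all } r\in\N .
\end{equation}
\end{theorem}

On the way we prove the following bound on the volume. It appears for $\alpha>1+1/d$ as \cite[Theorem 1.3]{MK26a}. (That statement lists only the upper bound in \eqref{eq:kernel}, but its proof uses both bounds.)

\begin{theorem}[Cluster-size decay]\label{thm:size}
For $G$ and $J$ as in Theorem \ref{thm:arm} there is $A=A(G,J)>0$ such that, for every sufficiently large $\beta>\beta_c$,
\[
    \P_\beta(k\leq\#K<\infty)\leq\exp\left(-\beta k^{(d-1)/d}/A\right)
    \qquad\text{for all } k\in\N .
\]
\end{theorem}

One more lemma removes the assumption that $\beta$ is large.

\begin{theorem}[Supercritical sharpness]\label{thm:sharp}
Let $G$ and $J$ be as in Theorem \ref{thm:arm}. For every $\beta>\beta_c$ there are $c,C>0$, depending on $\beta$, $G$ and $J$, such that \eqref{eq:arm} holds and $\P_\beta(k\leq\#K<\infty)\leq\exp(-ck^{(d-1)/d})$ for all $k\in\N$.
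\end{theorem}

\subsection{Discussion}
\subsubsection{Related results}
The proof of Theorem \ref{thm:arm} in \cite{MK26a} builds on the block decomposition introduced for $\Z^d$ by Jorritsma, Komj\'athy and Mitsche \cite{JKM24}. Blocks are counted using the coarse connectivity of cutsets. A sum over trees of blocks then bounds the volume, and a second sum over paths of blocks bounds the radius. For $\alpha\leq1+1/d$ the volume bound comes instead from the renormalisation scheme of \cite{MK26b}. None of these steps is needed here.

Theorem \ref{thm:size} also follows from recent work of Hartarsky, Severo and Teixeira on general weighted graphs \cite[Theorem 1.1 and Remark 1.4]{HST26}. They run a Peierls argument over ``cohesive'' cutsets by means of a random contraction algorithm, and this also proves that percolation occurs. Our argument is shorter because it makes use of a parameter at which percolation occurs, which the hypothesis $\beta>\beta_c$ provides.

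\subsubsection{Supercritical sharpness}
For Bernoulli percolation, sharp tail bounds on finite clusters for all $p>p_c$ are due to Contreras, Martineau and Tassion \cite{CMT24} on transitive graphs of polynomial growth, and to Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST26} on all transitive graphs. For long-range percolation with $\alpha\in(1,2)$ and $\beta>\beta_c$, the volume bound $\exp(-ck^{2-\alpha})$ is proved in \cite{MK26b}; it is stronger than ours when $\alpha<1+1/d$. The extension of Theorems \ref{thm:arm} and \ref{thm:size} to all $\beta>\beta_c$ is left open in \cite[Section 1.2.3]{MK26a}, and to our knowledge Theorem \ref{thm:sharp} is new in this generality.

\subsection{About the proofs}
\subsubsection{From volume to radius}
A cluster of $n$ vertices that leaves $B(r)$ has an edge longer than $r/n$. In \cite[Theorem 1.8]{MK26a} this observation is applied with $n$ polylogarithmic in $r$, at the cost of a polylogarithmic factor. We apply it to each $n$ separately and move the root to the long edge by mass transport. The cost of the edge and the cost of the volume then factorise.

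\subsubsection{Outline of the volume bound}
A finite set $S$ is unlikely to be a cluster if the infinite cluster of its complement tends to touch it in many places. Lemma \ref{lem:sprinkling} expresses this. It is an exponential-moment form of Hutchcroft's cluster repulsion inequality \cite[Proposition 2.1]{Hut23}, which follows work of Pete \cite{Pet08}, and we use it as in \cite[Section 2]{DERST26}.

To produce touches, we force a set $X$ to be connected to infinity. This has a probabilistic cost, and in return the touches made by the clusters of $X$ are gained. The idea of adding vertices whose connection probability is neither large nor small, and paying for them with the Harris inequality, comes from the chaining argument of Easo, Severo and Tassion \cite{EST25}. In \cite{DERST26} such mid-points drive an exploration algorithm which creates touches one at a time. Our contribution is to replace the chain and the algorithm by a single choice: we take the set $X$ that maximises gain minus cost. Maximality leaves no mid-points, and this forces touches all along the outer boundary of $S$.

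For Theorem \ref{thm:sharp} we replace single vertices by fully open balls taken from an independent sparse layer. This use of seeds is taken from \cite{DERST26}, and seeds go back at least to \cite{GM90}. Russo's formula takes the place of the exploration.

\subsection{Organisation}
Section \ref{sec:prelim} lists the standard facts that we use. Section \ref{sec:arm} deduces Theorem \ref{thm:arm} from Theorem \ref{thm:size}, and Section \ref{sec:size} proves the latter. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp} and is not needed for the other two theorems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
An \textbf{edge} is any pair $xy$ of distinct vertices, and its \textbf{length} is $d_G(x,y)$. For disjoint $U,U'\subseteq V$ put $J(U,U')=\sum_{x\in U,\,y\in U'}J(x,y)$, so that all edges between $U$ and $U'$ are closed with probability $e^{-\beta J(U,U')}$. The union of independent samples of $\P_\beta$ and $\P_\lambda$ has law $\P_{\beta+\lambda}$.

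\subsection{Kernel bounds}
After enlarging $C_J$, the upper bound in \eqref{eq:kernel} holds for all $x\neq y$. Summing over dyadic annuli as in \cite[Section 2.3]{MK26a}, we find $C_1=C_1(G,J)$ such that for $t\geq1/2$
\begin{equation}\label{eq:tail}
    \sum_{y:\,d_G(o,y)>t}J(o,y)
    \leq\sum_{i\geq0}C_G(2^{i+1}t)^d\,C_J(2^it)^{-d\alpha}
    = C_1t^{d(1-\alpha)}.
\end{equation}
The left side is constant on $(0,1/2]$, so the bound holds for all $t>0$. In particular $J(S,S^c)<\infty$ for finite $S$.

\subsection{Isoperimetric inequality}
Since $J$ may vanish on the edges of $G$, we use the graph $H$ on $V$ whose edges are the pairs with $R_J\leq d_G(x,y)\leq R_J+2$. By \eqref{eq:kernel} there is $j>0$ with $J\geq j$ on the edges of $H$. If $xy\in E$ and $d_G(x,z)=R_J+1$, then $xz$ and $zy$ are edges of $H$ (this detour is also used in \cite[Section 4]{MK26a}). Hence $d_H\leq2d_G\leq2(R_J+2)d_H$, so $H$ is a connected transitive graph of polynomial growth of dimension $d$.

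Every such graph satisfies the Coulhon--Saloff-Coste inequality \cite{CSC93}; see \cite[Proposition 5.1]{TT20} for the transitive case. That is, there is $\ciso>0$ such that
\begin{equation}\label{eq:iso}
    \#\partial W\geq\ciso(\#W)^{(d-1)/d}\qquad\text{for all finite } W\subset V,
\end{equation}
where $\partial W$ is the set of edges of $H$ with exactly one endpoint in $W$.

\subsection{Mass transport and the Harris inequality}
A transitive graph of polynomial growth is amenable and hence unimodular \cite{SW90}. It therefore obeys the \textbf{mass-transport principle} \cite[Chapter 8]{LP16}: if $f:V\times V\to[0,\infty]$ is preserved by the automorphisms of $G$, then $\sum_xf(o,x)=\sum_xf(x,o)$. The \textbf{Harris inequality} \cite{Har60} says that $\E_\beta[fg]\geq\E_\beta[f]\,\E_\beta[g]$ for bounded increasing functions $f,g$ of the configuration.

\section{Decay of the one-arm event}\label{sec:arm}

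\begin{proposition}[One long edge]\label{prop:arm}
For all $\beta>0$ and $r\in\N$,
\[
    \P_\beta\left(o\leftrightarrow B(r)^c,\ \#K<\infty\right)
    \leq 2\beta C_1\, r^{d(1-\alpha)}\sum_{n\geq1}n^{1+d(\alpha-1)}\,\P_\beta(n/2\leq\#K<\infty).
\]
\end{proposition}

\begin{proof}
Fix $n$. Let $\mathcal A_x$ be the event that $\#K(x)=n$ and that $x$ lies on an open edge longer than $r/n$. If $\#K=n$, a self-avoiding open path from $o$ to $B(r)^c$ has fewer than $n$ edges, so $\mathcal A_x$ occurs for some $x$ on this path. Mass transport with $f(u,x)=\P_\beta(u\leftrightarrow x,\ \mathcal A_x)$ gives
\[
    \P_\beta\left(o\leftrightarrow B(r)^c,\ \#K=n\right)
    \leq\sum_xf(o,x)=\sum_xf(x,o)=n\,\P_\beta(\mathcal A_o).
\]
The set $K(o)\cup K(y)$ does not depend on the state of the edge $oy$, and it equals $K$ when this edge is open. If it has $n$ vertices, then one of $K(o)$ and $K(y)$ is finite with at least $n/2$ vertices. Therefore, by independence, transitivity and \eqref{eq:tail},
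\begin{align*}
    \P_\beta(\mathcal A_o)
    &\leq\sum_{y:\,d_G(o,y)>r/n}\beta J(o,y)\,\P_\beta\big(\#(K(o)\cup K(y))=n\big)\\
    &\leq 2\beta C_1(r/n)^{d(1-\alpha)}\,\P_\beta(n/2\leq\#K<\infty).
\end{align*}
Summing over $n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arm}]
By Theorem \ref{thm:size}, the series in Proposition \ref{prop:arm} converges for all sufficiently large $\beta$. It does not depend on $r$.
\end{proof}

\section{Cluster-size decay}\label{sec:size}
Let $S\subseteq\Lambda$ be finite sets of vertices. For $X\subseteq S^c$, let $I_S(X)\supseteq X$ be the set of vertices joined to $X$ by an open path that avoids $S$. It is increasing in the configuration and depends only on the edges with both endpoints outside $S$. The \textbf{touch weight} of $S$ is the bounded increasing random variable
\[
    T_S=J\big(S,I_S(\Lambda^c)\big).
\]
The set $\Lambda^c$ stands in for infinity, and no constant below depends on $\Lambda$.

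\subsection{Sprinkling}

\begin{lemma}[Cluster repulsion]\label{lem:sprinkling}
For all $\beta_0,\lambda>0$ and every finite $\Lambda\ni o$,
\[
    \sum_{S:\,o\in S\subseteq\Lambda}\P_{\beta_0+\lambda}(K=S)\;\E_{\beta_0}\big[e^{\lambda T_S}\big]\leq1 .
\]
\end{lemma}

\begin{proof}
Take independent $\omega\sim\P_{\beta_0}$ and $\zeta\sim\P_\lambda$, and compute $I_S=I_S(\Lambda^c)$ and $T_S$ in $\omega$. Let $\mathcal E_S$ be the event that
\begin{enumerate}
    \item[(i)] the edges of $\omega\cup\zeta$ inside $S$ connect $S$,
    \item[(ii)] no edge of $\omega$ joins $S$ to $S^c$, and
    \item[(iii)] no edge of $\zeta$ joins $S$ to $S^c\setminus I_S$.
\end{enumerate}
Given $I_S$, these three events are independent, and so
\[
    \P(\mathcal E_S\mid I_S)
    =\P(\text{(i)})\,e^{-\beta_0J(S,S^c)}\,e^{-\lambda(J(S,S^c)-T_S)}
    =\P_{\beta_0+\lambda}(K=S)\,e^{\lambda T_S}.
\]
It remains to see that the events $\mathcal E_S$ are disjoint. Let $I$ be the set of vertices joined to $\Lambda^c$ in $\omega$. Let $\widetilde K$ be the cluster of $o$ in the graph formed by $\omega$ and the edges of $\zeta$ that have no endpoint in $I$. On $\mathcal E_S$, (ii) gives $I=I_S$, which is disjoint from $S$, and then (i)--(iii) give $\widetilde K=S$. As $\widetilde K$ was defined without reference to $S$, at most one $\mathcal E_S$ occurs.
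\end{proof}

\subsection{An extremal set}

\begin{lemma}[Many touches]\label{lem:touches}
Let $\beta_0>\beta_c$. There are $\lambda_0,c>0$ such that, for all $\lambda\geq\lambda_0$ and all finite $S\subseteq\Lambda$,
\[
    \E_{\beta_0}\big[e^{2\lambda T_S}\big]\geq\exp\left(c\lambda(\#S)^{(d-1)/d}\right).
\]
\end{lemma}

\begin{proof}
Write $\P$, $\E$, $I$ for $\P_{\beta_0}$, $\E_{\beta_0}$, $I_S$. Put $\theta=\P(\#K=\infty)>0$ and $p=1-e^{-\beta_0j}$, and define $\lambda_0$ by $e^{-\lambda_0\theta/(2\beta_0)}=p\theta/2$. For each of the finitely many sets $X$ with $\Lambda^c\subseteq X\subseteq S^c$, let
\begin{equation}\label{eq:pi-psi}
    \pi(X)=\P\big(X\subseteq I(\Lambda^c)\big),\qquad\psi(X)=\E\big[J(S,I(X))\big].
\end{equation}
Fix a set $X$ that maximises $\pi(X)e^{\lambda\psi(X)}$. The maximum is at least $1$, because $\pi(\Lambda^c)=1$. When $X\subseteq I(\Lambda^c)$ we have $I(X)=I(\Lambda^c)$, so the Harris and Jensen inequalities give
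\begin{equation}\label{eq:harris}
    \E\big[e^{2\lambda T_S}\big]
    \geq\E\big[\charf(X\subseteq I(\Lambda^c))\,e^{2\lambda J(S,I(X))}\big]
    \geq\pi(X)e^{2\lambda\psi(X)}\geq e^{\lambda\psi(X)}.
\end{equation}
It thus suffices to prove that $\psi(X)\geq c(\#S)^{(d-1)/d}$.

Let $v\notin S$, put $h(v)=\P(v\in I(X))$, and compare $X$ with $X'=X\cup\{v\}$. By the Harris inequality,
\[
    \pi(X')\geq\pi(X)h(v).
\]
If $K(v)$ is infinite, there is an open path from $v$ to $\Lambda^c\subseteq X$. If also $v\notin I(X)$, this path must enter $S$, and it first does so from the set $U=I(X')\setminus I(X)$. Given $U$, the probability of an open edge between $U$ and $S$ is at most $\beta_0J(S,U)$. Hence
\[
    \theta\leq h(v)+\beta_0\E[J(S,U)]=h(v)+\beta_0\big(\psi(X')-\psi(X)\big).
\]
By the last two displays and the maximality of $X$, we have $h(v)e^{\lambda(\theta-h(v))/\beta_0}\leq1$. Since $\lambda\geq\lambda_0$, it follows that
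\begin{equation}\label{eq:gap}
    h(v)\leq\theta/2\quad\Longrightarrow\quad h(v)\leq p\theta/2 .
\end{equation}

Let $W=S\cup\{v\notin S:h(v)\leq\theta/2\}$. This set is finite, as $h=1$ on $\Lambda^c$. Consider an edge $vw\in\partial W$ with $v\in W$, so that $w\notin S$ and $h(w)>\theta/2$. If $v\notin S$, the Harris inequality gives $h(v)\geq ph(w)>p\theta/2$, which contradicts \eqref{eq:gap}. So $v\in S$ for every such edge, and \eqref{eq:iso} yields
\[
    \psi(X)=\sum_{v\in S,\,w\notin S}J(v,w)h(w)
    \geq\frac{j\theta}{2}\,\#\partial W
    \geq\frac{j\theta\ciso}{2}\,(\#S)^{(d-1)/d}.\qedhere
\]
\end{proof}

\subsection{Cluster-size decay: upper bound}
\begin{proof}[Proof of Theorem \ref{thm:size}]
Take $\beta_0=\beta_c+1$, and take $\lambda_0$ and $c$ from Lemma \ref{lem:touches}. For $\beta\geq2\beta_0+2\lambda_0$ write $\beta=\beta_0+2\lambda$, so that $\lambda\geq\lambda_0$ and $\lambda\geq\beta/4$. Lemma \ref{lem:sprinkling}, with $2\lambda$ in place of $\lambda$, and Lemma \ref{lem:touches} give
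\[
    \P_\beta(\#K\geq k,\ K\subseteq\Lambda)\,\exp\left(c\beta k^{(d-1)/d}/4\right)\leq1 .
\]
Now let $\Lambda\uparrow V$.
\end{proof}

This completes the proofs of Theorems \ref{thm:arm} and \ref{thm:size}.

\section{The whole supercritical regime}\label{sec:sharp}
We needed $\beta$ large only so that, in Lemma \ref{lem:touches}, the gain from one vertex could outweigh its cost. A large ball gains enough for any given $\lambda>0$, and sprinkling supplies fully open balls at a positive density.

\begin{lemma}[Many touches with seeds]\label{lem:seeds}
Let $\beta_0>\beta_c$ and $\lambda>0$. There is $c>0$ such that, for all finite $S\subseteq\Lambda$,
\[
    Q:=\log\E_{\beta_0+\lambda}\big[e^{2\lambda T_S}\big]\geq c(\#S)^{(d-1)/d}.
\]
\end{lemma}

\begin{proof}
Let $\omega\sim\P_{\beta_0}$. The symbols $\P$, $\E$, $I$, $\psi$ and $p$ refer to $\omega$ and are as in the proof of Lemma \ref{lem:touches}. Let $D_v$ and $D_v^+$ be the balls in $H$ of radii $\ell$ and $\ell+1$ around $v$. By the zero--one law $\omega$ has an infinite cluster almost surely, so we can fix $\ell$ such that
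\begin{equation}\label{eq:ell}
    \P(D_v\text{ meets no infinite cluster})\leq\tfrac14e^{-8\beta_0/\lambda}.
\end{equation}
Put $N=\#D_o^+$. Each vertex has degree at most $N$ in $H$ and lies in $N$ of the balls $D_v^+$.

\smallskip\noindent\emph{Seeds.}
For $\Sigma\subseteq\Lambda$, obtain $\omega_\Sigma$ from $\omega$ by opening all edges of $H$ inside $D_v^+$ for each $v\in\Sigma$. Let $\Sigma_t$ contain each vertex of $\Lambda$ independently with probability $t$, independently of $\omega$, and write $\mathbb E$ for the expectation over $\Sigma_t$. For $t\leq\rho:=(1-e^{-\lambda j/N})^{N^2}$, the law of $\omega_{\Sigma_t}$ is stochastically dominated by $\P_{\beta_0+\lambda}$. To see this, write a sample of $\P_\lambda$ as a union of $N$ independent samples of $\P_{\lambda/N}$, and assign distinct copies of each edge of $H$ to the balls $D_v^+$ that contain it. The events that all copies assigned to $D_v^+$ are open are independent over $v$, and each has probability at least $\rho$.

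Let $\pi_\Sigma(X)$ be defined as in \eqref{eq:pi-psi}, but with $\omega_\Sigma$ in place of $\omega$. Put
\[
    F(\Sigma)=\max_{\Lambda^c\subseteq X\subseteq S^c}\big(\log\pi_\Sigma(X)+\lambda\psi(X)\big),
\]
and choose a maximiser $X_\Sigma$. The function $F$ is non-negative and increasing in $\Sigma$. On the event defining $\pi_\Sigma(X)$, the touch weight $T_S(\omega_\Sigma)$ is at least $J(S,I(X))$. As in \eqref{eq:harris}, this gives $\log\E[e^{2\lambda T_S(\omega_\Sigma)}]\geq F(\Sigma)+\lambda\psi(X_\Sigma)$. By Jensen's inequality and the domination,
\begin{equation}\label{eq:Q}
    \mathbb E[F(\Sigma_t)]+\lambda\,\mathbb E[\psi(X_{\Sigma_t})]\leq Q\qquad\text{for }0\leq t\leq\rho .
\end{equation}

\smallskip\noindent\emph{The boundary estimate.}
We claim that, with $C_2=2N^2/(jp^{N^2})$, every $\Sigma\subseteq\Lambda$ satisfies
\begin{equation}\label{eq:claim}
    \ciso(\#S)^{(d-1)/d}\leq C_2\,\psi(X_\Sigma)+N\sum_{v\in\Lambda}\big(F(\Sigma\cup\{v\})-F(\Sigma)\big).
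\end{equation}
Write $X=X_\Sigma$. Call $v$ \textbf{near} if $D_v^+$ meets $S$, and \textbf{bad} if $\P(D_v\text{ meets }I(X))<1/2$. Bad vertices lie in $\Lambda$, so the set $W$ of vertices that are near or bad is finite, and it contains $S$. By \eqref{eq:iso} it is enough to bound $\#\partial W$ by the right side of \eqref{eq:claim}. Let $vw\in\partial W$ with $v\in W$, so that $w$ is neither near nor bad.

Suppose first that $v$ is near. Then $d_H(w,S)=\ell+2$, so $D_w^+$ avoids $S$ and contains an $H$-neighbour $y$ of $S$. If $D_w$ meets $I(X)$ and all edges of $H$ inside $D_w^+$ are open, then $y\in I(X)$. By the Harris inequality, $y$ therefore contributes at least $jp^{N^2}/2$ to $\psi(X)$. Each $y$ arises from at most $N^2$ edges $vw$, so there are at most $C_2\psi(X)$ edges of this kind.

Suppose now that $v$ is not near, and hence bad. Put $X'=X\cup D_v\subseteq S^c$. The ball $D_v^+$ avoids $S$, contains $D_w$, and is connected by the open edges inside it in $\omega_{\Sigma\cup\{v\}}$. As $w$ is not bad, the Harris inequality gives
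\[
    \pi_{\Sigma\cup\{v\}}(X')\geq\pi_\Sigma(X)\,\P(D_w\text{ meets }I(X))\geq\pi_\Sigma(X)/2 .
\]
Let $U=I(X')\setminus I(X)$ and $Y=J(S,U)$. Let $\mathcal A$ be the event that $D_v$ misses $I(X)$, so that $\P(\mathcal A)>1/2$. On $\mathcal A$ we have $U=I(D_v)\subseteq\Lambda$. If in addition all edges between $U$ and $S$ are closed, then $D_v$ meets no infinite cluster. Given the edges with both endpoints outside $S$, those edges are all closed with probability $e^{-\beta_0Y}$. Hence \eqref{eq:ell} gives $\P(\mathcal A,\ Y\leq8/\lambda)\leq1/4$. It follows that $\P(Y>8/\lambda)\geq1/4$, and so
\[
    \lambda\big(\psi(X')-\psi(X)\big)=\lambda\E[Y]\geq2 .
\]
The last two displays show that $F(\Sigma\cup\{v\})-F(\Sigma)\geq2-\log2\geq1$. Each $v$ lies on at most $N$ edges of $H$, and \eqref{eq:claim} follows.

\smallskip\noindent\emph{Integration.}
The function $g(t)=\mathbb E[F(\Sigma_t)]$ is a polynomial in $t$, and by Russo's formula
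\[
    g'(t)=\sum_{v\in\Lambda}\mathbb E\big[F(\Sigma_t\cup\{v\})-F(\Sigma_t\setminus\{v\})\big]
    \geq\sum_{v\in\Lambda}\mathbb E\big[F(\Sigma_t\cup\{v\})-F(\Sigma_t)\big].
\]
Averaging \eqref{eq:claim} over $\Sigma_t$ and using \eqref{eq:Q}, we get $\ciso(\#S)^{(d-1)/d}\leq C_2Q/\lambda+Ng'(t)$ for $0\leq t\leq\rho$. We integrate over $[0,\rho]$ and use $g(0)\geq0$ and $g(\rho)\leq Q$ to obtain
\[
    \rho\,\ciso(\#S)^{(d-1)/d}\leq(\rho C_2/\lambda+N)\,Q .
\]
None of the constants depends on $S$ or $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $\beta=\beta_0+3\lambda$ with $\beta_0>\beta_c$ and $\lambda>0$. Apply Lemma \ref{lem:sprinkling} with $\beta_0+\lambda$ and $2\lambda$ in place of $\beta_0$ and $\lambda$. Together with Lemma \ref{lem:seeds}, it gives $\P_\beta(\#K\geq k,\ K\subseteq\Lambda)\leq\exp(-ck^{(d-1)/d})$. Letting $\Lambda\uparrow V$ proves the volume bound, and Proposition \ref{prop:arm} then gives \eqref{eq:arm}.
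\end{proof}

\end{document}
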